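\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmn}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\hm}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\subs}{\subseteq}
\newcommand{\Implies}{$\Rightarrow$}
\DeclareMathOperator{\hdim}{\dim_{\mathsf H}}
\DeclareMathOperator{\bdim}{\overline{\dim}_{\mathsf B}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title[Nearly Lipschitz maps without a doubling condition]
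{Mapping analytic spaces onto cubes by nearly Lipschitz maps without a doubling condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arbitrary analytic metric space maps onto $[0,1]^n$ by a nearly Lipschitz map exactly when it is not a countable union of sets of Hausdorff dimension less than $n$. Zindulka proved this under a doubling-type hypothesis. Compact subsets of such a space also map onto every compact space of upper box dimension at most $n$.

The proof uses nearly ultrametric sets of full dimension. We show that nearly ultrametric sets of positive measure need not exist, which answers a question of Zindulka, and we give a sharp sufficient condition for their existence with a prescribed modulus of continuity.

If the space has finite packing dimension and positive $n$-dimensional Hausdorff measure, the surjection onto the cube can be given the modulus $r\log^a(1/r)$ for any $a>1$. This fails for $a<1$.
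\end{abstract}
\maketitle

\section{Introduction}

How large must a metric space be in order to map onto $[0,1]^n$ by a Lipschitz map? For a measurable subset of $\R^n$, positive Lebesgue measure suffices: this is G\'asp\'ar's recent solution~\cite{Gas} of a problem of Laczkovich. For an analytic metric space $X$, the inequality $\hdim X>n$ suffices, by Keleti, M\'ath\'e and Zindulka~\cite{KMZ}. Balka and Keleti~\cite{BK} went on to show that any compact space $Y$ with upper box dimension $\bdim Y<\hdim X$ is a Lipschitz image of a subset of $X$. On the other hand, positive Hausdorff measure $\hm^n(X)$ does not suffice, by a planar example of Vitushkin, Ivanov and Melnikov~\cite{VIM}.

Zindulka~\cite{Z} studied the critical dimension by means of \emph{nearly Lipschitz} maps, those that are $\beta$-H\"older for each $\beta<1$. Let $Q(r)$ be the number of balls of radius $r/2$ required to cover any ball of radius $r$. He assumed that $X$ is analytic and \emph{non-exploding}, meaning $Q(r)\le r^{-o(1)}$ as $r\to0$, and proved two theorems.
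\begin{itemize}
\item[(U)] Up to a set of arbitrarily small measure, each finite Borel measure on $X$ lives on a compact \emph{nearly ultrametric} set, i.e., one that is nearly Lipschitz equivalent to an ultrametric space~\cite[Theorem 2.6]{Z}.
\item[(M)] $X$ maps onto $[0,1]^n$ by a nearly Lipschitz map if and only if $X$ is $n$-indecomposable, and similarly for self-similar targets~\cite[Theorem 4.3, Corollary 4.4]{Z}.
\end{itemize}
Here a set is \emph{$s$-decomposable} if it is a countable union of sets of Hausdorff dimension less than $s$, and \emph{$s$-indecomposable} otherwise.

The proof of (M) rests on (U), and Zindulka asked whether nearly ultrametric sets of positive measure exist in every compact space~\cite[Question 5.8]{Z}. The best result known to us is due to Mendel~\cite{M1}, who proved (U) for compact spaces with $\log Q(r)\le r^{-o(1)}$.

Our main result is that (M) needs no growth condition at all. The following is contained in Theorem~\ref{main} and Corollary~\ref{cube}.

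\begin{thmn}
Let $X$ be any analytic metric space and $s>0$. If $X$ is $s$-indecomposable, then it contains a compact nearly ultrametric set that is still $s$-indecomposable, and every nonempty compact space $Y$ with $\bdim Y\le s$ is a nearly Lipschitz image of a compact subset of $X$.

There is a nearly Lipschitz surjection $X\to[0,1]^n$ if and only if $X$ is $n$-indecomposable.
\end{thmn}

This cannot be obtained by extending (U) to all spaces, because the answer to Zindulka's question is negative. In Section~\ref{sec:ultra} we prove a version of (U) with a pointwise hypothesis and a prescribed modulus of continuity. It contains the theorems of Zindulka and Mendel, and on the infinite-dimensional tori of~\cite{Z} it gives a necessary and sufficient condition. In particular, Mendel's exponent is the right one.

\begin{thmn}
For every $\alpha>0$ there is a compact metric space with $\log Q(r)=O(r^{-\alpha})$ and a Borel probability measure on it that vanishes on all nearly ultrametric sets.
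\end{thmn}

Two tools take the place of (U). The first is a form of the ultrametric skeleton theorem of Mendel and Naor~\cite{MN1,MN2} that loses no dimension (Theorem~\ref{skeleton}). We get it by running Mendel's new proof~\cite{M2} of that theorem with a parameter that depends on the scale. The second, in Section~\ref{sec:indec}, is a Frostman lemma for indecomposable analytic spaces. The two are combined in Section~\ref{sec:maps}.

In Section~\ref{sec:mod} we ask how close to Lipschitz the surjection can be if $\hm^n(X)>0$. Let $\omega$ be a concave modulus of continuity, and call $f$ an \emph{$\omega$-map} if $d(f(x),f(y))\le C\omega(d(x,y))$ for some constant $C$. The relevant condition is
\begin{equation}\label{D}
\int_0^1\frac{dr}{\omega(r)}<\infty.\tag{\textsf D}
\end{equation}

\begin{thmn}
\begin{enum}
\item If \eqref{D} holds, every analytic space of finite packing dimension and positive $\hm^n$ measure admits an $\omega$-map onto $[0,1]^n$.
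\item This fails whenever $\omega(r)=o(r\log\frac1r)$. Without the assumption on packing dimension, it fails for every nearly Lipschitz modulus.
\item For $n\ge2$, condition \eqref{D} is necessary and sufficient for the following: whenever $X$ is a Borel set in a Euclidean space with $\hm^n(X)>0$, every self-similar set of similarity dimension $n$ is the image of a compact subset of $X$ under an $\omega$-map.
\end{enum}
\end{thmn}

Thus, in the generality of the main result, ``nearly Lipschitz'' cannot be improved to any single modulus. Section~\ref{sec:rem} gives a consequence for Lipschitz maps and lists what remains open.

Metric spaces are separable, and \emph{analytic} means a continuous image of $\N^\N$. Nonempty Borel subsets of an analytic space are analytic, and finite Borel measures on it are inner regular with respect to compact sets. Balls $B(x,r)$ are closed, and $\vol$ is Lebesgue measure. As in~\cite{Z}, H\"older conditions are required only at small distances.

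\section{Nearly ultrametric sets of large measure or dimension}\label{sec:ultra}

\subsection*{Moduli}
A \emph{modulus} is a concave increasing bijection $\omega$ of $[0,\infty)$. Thus $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$. It is \emph{nearly Lipschitz} if $\omega(r)=O(r^\beta)$ as $r\to0$ for each $\beta<1$. For any positive constants $C_\beta$, the formula
\begin{equation}\label{infmod}
\omega(r)=r+\inf_{0<\beta<1}C_\beta r^\beta
\end{equation}
defines a nearly Lipschitz modulus. So a map with bounded range is nearly Lipschitz exactly when it is an $\omega$-map for some nearly Lipschitz $\omega$.

A bounded set is \emph{$\omega$-ultrametric} if it carries an ultrametric $\rho$ with $d\le\rho\le C\omega(d)$ for some $C$. By \eqref{infmod} and \cite[Proposition 2.5]{Z}, a bounded set is nearly ultrametric exactly when it is $\omega$-ultrametric for some nearly Lipschitz $\omega$.

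Throughout the paper we write
$$
\del_k=\omega^{-1}(2^{-k}),\qquad \eps_k=2^k\del_k\qquad(k\ge0).
$$
By concavity $\del_{k+1}\le\del_k/2$, so $\eps_k$ is nonincreasing. If $\omega(r)/r\to\infty$ as $r\to0$, then $\eps_k\to0$. If $\omega$ is nearly Lipschitz, then $\eps_k\ge2^{-o(k)}$. The integral of $1/\omega$ over $[\del_{k+1},\del_k]$ lies between $\eps_k/2$ and $2\eps_k$, so \eqref{D} is equivalent to $\sum\eps_k<\infty$.

\begin{lem}\label{part}
A bounded set $K$ is $\omega$-ultrametric if and only if there are $C,c>0$ such that, for all large $k$, it has a partition $\cP_k$ into sets of diameter at most $C2^{-k}$ and mutual distance at least $c\del_k$. In that case one can take $c=1$ and all $k\ge0$.
\end{lem}
\begin{proof}
If $d\le\rho\le C\omega(d)$, take the $\rho$-balls of radius $C2^{-k}$.

Conversely, let $\cP_k$ be given for $k\ge k_0$. We may assume $c\le1$ and $\diam K\le C2^{-k_0}$. For $x\ne y$ put $\rho(x,y)=2C2^{-k}$, where $k\ge k_0$ is the first index for which $\cP_k$ separates $x$ from $y$. This is an ultrametric, $d\le\rho$, and $\omega(d(x,y))\ge\omega(c\del_k)\ge c2^{-k}$.
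\end{proof}

\subsection*{Sets of large measure}
The next proof uses the random partitions of Calinescu, Karloff and Rabani~\cite{CKR}. Estimating them by the logarithm of a volume ratio goes back to Fakcharoenphol, Rao and Talwar~\cite{FRT}.

\begin{thm}\label{measure}
Let $\mu$ be a finite Borel measure on an analytic space and $\omega$ a modulus. Let $E$ be the set of points $x$ in the support of $\mu$ for which
$$
\sum_{k\ge0}\eps_k\log\frac{\mu(B(x,2^{-k}))}{\mu(B(x,2^{-k-1}))}<\infty.
$$
For every $\eta>0$ there is a compact $\omega$-ultrametric set $K\subs E$ with $\mu(E\setminus K)<\eta$.
\end{thm}
\begin{proof}
We may assume that $\mu$ is a probability measure. For $k\ge2$ put $r=2^{-k}$ and $\del=\del_k/\eps_0\le r$. Choose independently points $z_1,z_2,\dots$ with law $\mu$ and a radius $R$ uniform in $[2r,3r]$. Call $x$ \emph{$k$-good with label $i$} if $i$ is the first index with $z_i\in B(x,R+\del)$, and moreover $z_i\in B(x,R-\del)$.

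Good points with the same label are within $6r$ of each other. If good points $x,y$ have labels $i,j$ and $d(x,y)\le2\del$, then $z_i\in B(y,R+\del)$, so $j\le i$. By symmetry $i=j$. Hence, by Lemma~\ref{part}, a bounded set whose points are $k$-good for all $k\ge k_0$ is $\omega$-ultrametric.

Fix $x\in E$ and put $u(t)=\log\mu(B(x,t))$. Given $R$, the probability that $x$ is not $k$-good is $1-e^{u(R-\del)-u(R+\del)}\le u(R+\del)-u(R-\del)$. The average of this bound over $R$ is
$$
\frac1r\Bigl(\int_{3r-\del}^{3r+\del}u-\int_{2r-\del}^{2r+\del}u\Bigr)
\le\frac{2\eps_k}{\eps_0}\bigl(u(2^{2-k})-u(2^{-k})\bigr).
$$
The right side is summable in $k$, since $x\in E$ and $\eps_k\le\eps_{k-1}\le\eps_{k-2}$. By the Borel--Cantelli lemma and Fubini's theorem, the random choices can be fixed so that almost every $x\in E$ is $k$-good for all large $k$. Take $k_0$ large, and approximate from inside by a compact set the Borel set of those $x\in E$ that are $k$-good for all $k\ge k_0$.
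\end{proof}

\begin{coro}\label{corm}
Let $\mu$ be a Borel probability measure on an analytic space $X$, let $\eta>0$, and put $H_k(x)=-\log\mu(B(x,2^{-k}))$.
\begin{enum}
\item If $H_k(x)\le2^{o(k)}$ for almost every $x$, there is a compact nearly ultrametric set of measure greater than $1-\eta$.
\item If $X$ has finite packing dimension and $\omega$ satisfies \eqref{D}, there is a compact $\omega$-ultrametric set of measure greater than $1-\eta$.
\end{enum}
\end{coro}
\begin{proof}
(i) Egorov's theorem gives a set $F$ with $\mu(F)>1-\eta/2$ and numbers $1\le\tau_k\le2^{o(k)}$ with $(k+1)^2H_{k+1}\le\tau_k$ on $F$. Define $\omega$ by \eqref{infmod} with $C_\beta=\sup_k2^{-k(1-\beta)}\tau_k^\beta$. Then $\omega(2^{-k}/\tau_k)\ge2^{-k}$, so $\eps_k\le1/\tau_k$ and $F\subs E$.

(ii) Suppose a Borel set $A$ is covered by $N_k$ sets of diameter at most $2^{-k}$. The points $x\in A$ with $\mu(B(x,2^{-k}))\le2^{-k}/N_k$ form a set of measure at most $2^{-k}$. Hence, for almost every $x\in A$,
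\begin{equation}\label{entropy}
H_k(x)\le k+\log N_k\quad\text{for all large }k.
\end{equation}
As $X$ is a countable union of closed sets of finite upper box dimension, almost every $x$ satisfies $H_{k+1}(x)\le C(x)(k+1)$ for all $k$. Summation by parts gives, at such $x$,
$$
\sum_{k\le m}\eps_k(H_{k+1}-H_k)\le\sum_{k<m}(\eps_k-\eps_{k+1})H_{k+1}+\eps_mH_{m+1}\le C(x)\sum_{k\le m}\eps_k .
$$
So $\mu(E)=1$.
\end{proof}

If $X$ is compact and $\log Q(r)\le r^{-o(1)}$, then \eqref{entropy} holds with $A=X$ and $\log N_k\le2^{o(k)}$. So (i) includes Mendel's theorem.

\subsection*{The tori}
Let $G(0),G(1),\dots$ be nonnegative integers, not all zero. Following~\cite{Z}, consider
$$
\T_G=\prod_{j\ge0}(\R/2^{-j}\mathbb Z)^{G(j)}
$$
with the supremum of the arc-length metrics and the Haar probability measure $\lambda$. Put $D_k=G(0)+\dots+G(k)$. On these spaces Theorem~\ref{measure} is exact for every modulus. The converse comes from the Brunn--Minkowski inequality; compare the treatment of ultrametric subsets of $\R^n$ by Lee, Mendel and Moharrami~\cite{LMM}.

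\begin{thm}\label{torus}
For a modulus $\omega$ the following are equivalent.
\begin{enum}
\item $\T_G$ has compact $\omega$-ultrametric subsets of measure arbitrarily close to $1$.
\item $\T_G$ has an $\omega$-ultrametric subset of positive outer measure.
\item $\sum_k\eps_{k+p}D_k<\infty$ for some integer $p\ge0$.
\end{enum}
\end{thm}
\begin{proof}
(iii)\Implies(i): We have $\lambda(B(x,2^{-k}))\le2^{D_k}\lambda(B(x,2^{-k-1}))$. Apply Theorem~\ref{measure} to the modulus $2^p\omega$, for which $\eps_k$ is replaced by $2^{-p}\eps_{k+p}$. The implication (i)\Implies(ii) is trivial.

(ii)\Implies(iii): Let $K$ be such a set. Take $\cP_k$ and $C$ from Lemma~\ref{part} with $c=1$, and choose $p\ge0$ with $C+\eps_0\le2^{p-2}$. Let $U_k$ be the open $\del_k/2$-neighborhood of $K$. We claim that
\begin{equation}\label{shrink}
\lambda(U_k)\ge(1+2^{1-p}\eps_k)^{D_{k-p}}\lambda(U_{k+1})\qquad(k\ge p).
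\end{equation}

Put $D=D_{k-p}$, which we may assume positive, and $\ell=2^{p-2-k}$. For $P\in\cP_k$ let $A$ and $A'$ be its open neighborhoods of radii $\del_{k+1}/2$ and $\del_k/2$. The sets $A'$ partition $U_k$ and the sets $A$ partition $U_{k+1}$, so it suffices to compare $\lambda(A')$ with $\lambda(A)$.

We have $\diam A'\le\ell$, and the first $D$ circles have length at least $4\ell$. So if the remaining coordinates $y$ are fixed, the sections $A_y\subs A'_y$ can be viewed as open subsets of $\R^D$ of diameter at most $\ell$ in the maximum norm. Since $\del_{k+1}\le\del_k/2$, we have $A_y+[-\del_k/4,\del_k/4]^D\subs A'_y$. If $A_y\ne\emptyset$, the Brunn--Minkowski inequality gives
$$
\vol(A'_y)^{1/D}\ge\vol(A_y)^{1/D}+\frac{\del_k}2\ge\Bigl(1+\frac{\del_k}{2\ell}\Bigr)\vol(A_y)^{1/D}.
$$
As $\del_k/(2\ell)=2^{1-p}\eps_k$, integration in $y$ proves \eqref{shrink}.

The numbers $\lambda(U_k)$ are bounded below by the outer measure of $K$. Hence the product of the factors in \eqref{shrink} converges. Since $\eps_k$ is bounded, (iii) follows.
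\end{proof}

\begin{coro}\label{negative}
$\T_G$ has a nearly ultrametric subset of positive outer measure if and only if $G(j)\le2^{o(j)}$.
\end{coro}
\begin{proof}
Sufficiency, which is due to Zindulka, follows from Corollary~\ref{corm}(i), because $H_k\le kD_k$. Conversely, if Theorem~\ref{torus}(iii) holds for a nearly Lipschitz modulus, then $D_k=O(1/\eps_{k+p})\le2^{o(k)}$.
\end{proof}

A ball of radius $r$ in $\T_G$ is covered by $2^D$ balls of radius $r/2$, where $D$ is the number of circles longer than $r$. So $G(j)=\lceil2^{\alpha j}\rceil$ gives $\log Q(r)=O(r^{-\alpha})$. This proves the second theorem of the introduction.

\subsection*{Sets of full dimension}
In a general space we therefore have to change the measure. Let $\mu$ be a finite Borel measure on a compact space $X$, and for a Borel set $Z$ put
$$
m(Z,r)=\max_{x\in X}\mu(Z\cap B(x,r)).
$$
The maximum is attained by upper semicontinuity. We need a form of Bartal's decomposition lemma~\cite{Bar}; see also~\cite{M1}.

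\begin{lem}\label{bartal}
Let $\mu(Z)>0$, $r>0$, and let $t$ be a positive integer. There are Borel sets $P\subs P^+\subs Z$ such that $P^+$ lies in a ball of radius $2r$, $\dist(P,Z\setminus P^+)\ge r/t$, $m(P,r)=m(Z,r)>0$, and
$$
\mu(P^+)\le\mu(P)\bigl(m(Z,2r)/m(Z,r)\bigr)^{1/t}.
$$
\end{lem}
\begin{proof}
Let $x$ realize $m(Z,r)$, and put $Z_j=Z\cap B(x,r+jr/t)$ for $0\le j\le t$. The product of the $t$ ratios $\mu(Z_{j+1})/\mu(Z_j)$ is at most $m(Z,2r)/m(Z,r)$. Choose $j$ with the smallest ratio and take $P=Z_j$, $P^+=Z_{j+1}$.
\end{proof}

In the next proof the mass of $P^+$ is handed over to $P$. This device, which is what avoids a doubling assumption, is Mendel's~\cite[Section 3]{M2}. He uses it with a fixed $t$, and we let $t$ tend to infinity.

\begin{thm}\label{skeleton}
Let $\mu$ be a Borel probability measure on a compact space $X$, and let $\omega$ be a modulus with $\omega(r)/r\to\infty$ as $r\to0$. There are a compact $\omega$-ultrametric set $K\subs X$, a Borel probability measure $\nu$ on $K$ and a constant $L$ such that, for each $\eta\in(0,1)$ and some $C_\eta$,
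$$
\nu(B(x,r))\le C_\eta\,\mu\bigl(B(x,L\omega(r))\bigr)^{1-\eta}\qquad(x\in X,\ r>0).
$$
\end{thm}
\begin{proof}
Rescaling the metric affects only the constants, so assume $\diam X\le1$. Put $t_k=\lceil1/\eps_k\rceil$ and $c=1/(1+\eps_0)$. Then $t_k\nearrow\infty$ and $c\del_k\le2^{-k}/t_k$.

We build a tree of Borel sets of positive measure, called cells. For a cell $P$ of level $k$ write $m(P)=m(P,2^{-k})$. The only cell of level $0$ is $X$, and $m(X)=1$. Given a cell $Z$ of level $k-1$, apply Lemma~\ref{bartal} with $r=2^{-k}$ and $t=t_k$, remove $P^+$, and repeat on the remainder as long as it has positive measure. The sets $P$ obtained are the children of $Z$. They are $2^{-k}/t_k$ apart, so the process stops by compactness. They satisfy $m(P)\le m(Z)$ and
\begin{equation}\label{cells}
\sum_P\mu(P^+)=\mu(Z),\qquad \mu(P^+)\le m(Z),\qquad
\frac{\mu(P^+)}{\mu(P)}\le\Bigl(\frac{m(Z)}{m(P)}\Bigr)^{1/t_k}.
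\end{equation}

The cells of level $k$ have diameter at most $4\cdot2^{-k}$ and mutual distance at least $c\del_k$. Let $K$ be the set of points lying in the closure of some cell of every level. It is compact, and $\omega$-ultrametric by Lemma~\ref{part}. By the first relation in \eqref{cells}, the rule $\nu(\overline P)=\nu(\overline Z)\mu(P^+)/\mu(Z)$ defines a Borel probability measure on $K$.

For a chain of cells $X=P_0\supseteq P_1\supseteq\dots\supseteq P_k$ with $k\ge1$ we get
$$
\nu(\overline{P_k})=\mu(P_k^+)\prod_{j=1}^{k-1}\frac{\mu(P_j^+)}{\mu(P_j)}
\le\mu(P_k^+)\prod_{j=1}^{k-1}\Bigl(\frac{m(P_{j-1})}{m(P_j)}\Bigr)^{1/t_j}.
$$
Only finitely many cells have a level $j$ with $1/t_j>\eta$, so those levels contribute at most a constant $C_\eta$. All the ratios are at least $1$, so by telescoping the other levels contribute at most $m(P_{k-1})^{-\eta}\le\mu(P_k^+)^{-\eta}$. Thus
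$$
\nu(\overline P)\le C_\eta\,\mu(P^+)^{1-\eta}
$$
for every cell $P$ of positive level, and we may take $C_\eta\ge1$.

Put $L=20/c$. If $2r\ge c\del_1$, then $L\omega(r)\ge1$ and there is nothing to prove. Otherwise let $k\ge1$ be the largest index with $2r<c\del_k$. Then $r\le2^{-k}$ and $2^{-k-1}\le\omega(2r/c)\le2\omega(r)/c$. The ball $B(x,r)$ meets the closure of at most one cell $P$ of level $k$, and for that cell $P^+\subs B(x,5\cdot2^{-k})\subs B(x,L\omega(r))$.
\end{proof}

\section{Indecomposability and Frostman measures}\label{sec:indec}

\subsection*{Frostman measures}
A \emph{gauge} is a continuous nondecreasing function $g$ on $[0,\infty)$ that vanishes exactly at $0$. It is \emph{doubling} if $g(2r)\le Cg(r)$ for all $r$. Howroyd~\cite{How} proved that, for such $g$, an analytic space of positive Hausdorff measure $\hm^g$ has a compact subset of finite positive measure. Restricting $\hm^g$ to a part where its density ratios are bounded gives the following standard form.

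\begin{thm}[Howroyd]\label{howroyd}
If $X$ is analytic, $g$ is a doubling gauge and $\hm^g(X)>0$, then $X$ carries a nonzero finite Borel measure $\mu$ with compact support such that $\mu(B(x,r))\le g(r)$ for all $x\in X$ and $r>0$.
\end{thm}

Call a compactly supported Borel probability measure \emph{nearly $s$-Frostman} if $\sup_x\mu(B(x,r))=O(r^t)$ as $r\to0$ for each $t<s$.

\begin{thm}\label{frostman}
Let $s>0$. An analytic space is $s$-indecomposable if and only if it carries a nearly $s$-Frostman measure.
\end{thm}

For analytic subsets of $\sigma$-compact spaces this follows, as in~\cite[Section 3]{Z}, from a theorem of Sion and Sjerve~\cite{SS}. In general we use point-finite covers in place of compactness, and we cover sets only up to decomposable sets. The overall scheme is the classical one, an increasing sets lemma (cf.~Davies~\cite{Dav}) followed by Choquet's capacitability argument.

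\subsection*{Point-finite covers}
Fix an analytic space $X$. The next construction is in the spirit of Aharoni's embedding into $c_0$~\cite{Aha}.

\begin{lem}\label{covers}
For each $k\ge0$ there is a countable family $\cU_k$ of open sets of diameter at most $8\cdot2^{-k}$ such that each point lies in finitely many members, and each set of diameter at most $2^{-k}$ lies in some member.
\end{lem}
\begin{proof}
Let $r=2^{-k}$, let $(x_i)$ be dense in $X$, and put
$$
U_i=\{x:d(x,x_i)<4r\text{ and }d(x,x_j)>r\text{ for all }j<i\}.
$$
If $d(x,x_j)\le r$, then $x\notin U_i$ for all $i>j$. If $i$ is the first index with $d(x,x_i)<3r$, then $B(x,r)\subs U_i$.
\end{proof}

Let $\cU$ be the disjoint union of the families $\cU_k$, and write $r(U)=2^{-k}$ for $U\in\cU_k$. For a gauge $g$, a family $\cC\subs\cU$ and a set $A\subs X$, put
$$
g(\cC)=\sum_{U\in\cC}g(r(U)),\qquad
\gamma_g(A)=\inf\Bigl\{g(\cC):A\setminus\bigcup\cC\text{ is $s$-decomposable}\Bigr\}.
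$$
Note that the $s$-decomposable sets form a $\sigma$-ideal.

\begin{lem}\label{increasing}
Let $0<t<s$, let $g$ be a gauge with $g(r)\ge r^t$ on $[0,1]$, and put $h_n(r)=\min\{g(r),nr^t\}$ for $n\ge1$. If $A_n\nearrow A$, then $\gamma_g(A)\le\sup_n\gamma_{h_n}(A_n)$.
\end{lem}
\begin{proof}
Let $c$ be a real number greater than the supremum. Choose families $\cC_n$ with $h_n(\cC_n)\le c$ such that $N_n=A_n\setminus\bigcup\cC_n$ is $s$-decomposable. Since $\cU$ is countable, we may restrict $n$ to a subsequence along which each $U\in\cU$ is eventually in $\cC_n$ or eventually outside $\cC_n$. Let $\cC$ consist of the members of the first kind. Fatou's lemma gives $g(\cC)\le c$.

Let $V_{n,k}$ be the union of all $U\in\cC_n$ with $r(U)\le2^{-k}$, and consider the Borel set
$$
E=\bigcap_k\liminf_nV_{n,k}.
$$
Suppose $x\in A$ lies neither in $\bigcup\cC$ nor in any $N_n$. For fixed $k$, only finitely many $U$ with $r(U)>2^{-k}$ contain $x$, and for large $n$ none of them is in $\cC_n$. So $x\in V_{n,k}$ for large $n$. This shows that $A\setminus\bigcup\cC\subs E\cup\bigcup_nN_n$.

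It remains to prove $\hdim E\le t$. Otherwise Theorem~\ref{howroyd} gives $u>t$ and a nonzero measure $\mu$ on $E$ with $\mu(B(x,r))\le r^u$ for $x\in E$. Since $h_n(r)\ge r^t$ on $[0,1]$,
$$
\mu(V_{n,k})\le8^u2^{-k(u-t)}\sum_{U\in\cC_n}r(U)^t\le8^u2^{-k(u-t)}c .
$$
By Fatou's lemma $\mu(E)$ obeys the same bound for every $k$. So $\mu(E)=0$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem~\ref{frostman}}
A nearly $s$-Frostman measure vanishes on sets of dimension less than $s$. This gives one implication.

Let $X$ be $s$-indecomposable. Fix $0<s_0<s_1<\dots$ tending to $s$, and put $g_0(r)=r^{s_0}$. If $\gamma_{g_0}(X)$ were zero, $X$ would be the union of an $s$-decomposable set and an $\hm^{s_0}$-null set. So we can fix $0<c<\gamma_{g_0}(X)$.

Let $\phi:\N^\N\to X$ be a continuous surjection. We choose positive integers $n_0,n_1,\dots$ so that
$$
A_j=\phi(\{\alpha:\alpha_i\le n_i\text{ for }i<j\}),\qquad
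g_{j+1}(r)=\min\{g_j(r),n_jr^{s_{j+1}}\}
$$
satisfy $\gamma_{g_j}(A_j)>c$ for all $j$. This holds for $j=0$. If it holds for $j$, then Lemma~\ref{increasing} with $g=g_j$ and $t=s_{j+1}$ provides $n_j$.

Let $g=\inf_jg_j$. It is nondecreasing, $g(r)\ge r^s$ on $[0,1]$, $g(\lambda r)\le\lambda^sg(r)$ for $\lambda\ge1$, and $g(r)=O(r^t)$ as $r\to0$ for each $t<s$. In particular it is a doubling gauge. By Theorem~\ref{howroyd} it suffices to show that the compact set $K=\phi(\{\alpha:\alpha_i\le n_i\text{ for all }i\})$ has $\hm^g(K)>0$.

Every open $V\supseteq K$ contains $A_j$ for large $j$. Indeed, the compact set $\{\alpha:\alpha_i\le n_i\text{ for all }i\}$ is covered by finitely many basic cylinders inside $\phi^{-1}(V)$, and it is enough that $j$ exceed their lengths. So a finite family $\cC\subs\cU$ covering $K$ satisfies $g_j(\cC)>c$ for large $j$, and hence $g(\cC)\ge c$.

Now let $E_1,E_2,\dots$ be sets of diameter at most $1$ covering $K$, and let $\eta>0$. By Lemma~\ref{covers} there are $U_i\in\cU$ with $E_i\subs U_i$ and $g(r(U_i))\le2^sg(\diam E_i)+\eta2^{-i}$. Finitely many $U_i$ cover $K$, so $c\le2^s\sum_ig(\diam E_i)+\eta$. Therefore $\hm^g(K)\ge2^{-s}c$.\qed

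\section{Mapping analytic spaces onto compact spaces and cubes}\label{sec:maps}

We can now state the main theorem in full.

\begin{thm}\label{main}
For an analytic metric space $X$ and $s>0$, the following are equivalent.
\begin{enum}
\item $X$ is $s$-indecomposable.
\item For every nearly Lipschitz modulus $\omega$ with $\omega(r)/r\to\infty$ as $r\to0$, there is a compact $\omega$-ultrametric $s$-indecomposable subset of $X$.
\item For every $u>0$ and every nonempty compact space $Y$ with $\bdim Y\le u$, some compact subset of $X$ maps onto $Y$ by a map that is $\beta$-H\"older for all $\beta<s/u$.
\item Some subset of $X$ maps onto a space of positive $\hm^s$ measure by a map that raises the Hausdorff dimension of no set.
\end{enum}
\end{thm}

We first record the consequence for cubes and self-similar sets. An $\omega$-map from a subset of $X$ to $\R^n$ is Lipschitz for the metric $\omega\circ d$. So, by McShane's theorem applied to each coordinate, it extends to an $\omega$-map on $X$. If its range is $[0,1]^n$, composing with the nearest point retraction keeps that range.

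\begin{coro}\label{cube}
Let $X$ be an analytic metric space.
\begin{enum}
\item There is a nearly Lipschitz surjection $X\to[0,1]^n$ if and only if $X$ is $n$-indecomposable.
\item Let $S\subs\R^n$ be a self-similar set of dimension $s>0$ with the open set condition. There is a nearly Lipschitz map $f:X\to\R^n$ with $S\subs f(X)$ if and only if $X$ is $s$-indecomposable.
\end{enum}
\end{coro}
\begin{proof}
We have $\bdim S=s$ and $\hm^s(S)>0$ (see~\cite[Chapter 9]{Fal}), and likewise for the cube. For sufficiency use Theorem~\ref{main}(iii) with $u=s$ and extend the map. For necessity use (iv), as nearly Lipschitz maps do not raise Hausdorff dimension.
\end{proof}

\subsection*{Maps from ultrametric spaces}
As in~\cite{BK}, we code the target by a tree of nets. We then distribute the balls of the ultrametric space among its nodes.

\begin{lem}\label{allocate}
Let $(K,\rho)$ be a compact ultrametric space with a nearly $s$-Frostman measure $\nu$. Let $u>0$ and let $Y\ne\emptyset$ be compact with $\bdim Y\le u$. Then a compact subset of $K$ maps onto $Y$ by a map that is $\beta$-H\"older for all $\beta<s/u$.
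\end{lem}
\begin{proof}
Assume both diameters are at most $1$. Choose $Y_0\subs Y_1\subs\dots\subs Y$, where $Y_k$ is maximal among sets with mutual distances greater than $2^{-k}$. Form a tree with $k$-th level $Y_k$, the parent of $y\in Y_{k+1}$ being a nearest point of $Y_k$. The root is the only point of $Y_0$.

Give each node of level $k$ the weight $a_k=1/(2(k+1)^2|Y_k|)$. The total weight is less than $1$. For a node $v$ let $q(v)$ be the total weight of its proper descendants. If $v$ has level $k$, then
\begin{equation}\label{demand}
q(v)=\sum_{w\text{ child of }v}\bigl(q(w)+a_{k+1}\bigr).
\end{equation}

Let $\sigma_k$ be the largest power of $2$ such that all balls of radius $\sigma_k$ have measure at most $a_k$. This sequence is nonincreasing. Some ball of radius $2\sigma_k$ has measure greater than $a_k\ge2^{-ku-o(k)}$. Since $\nu$ is nearly $s$-Frostman, it follows that
\begin{equation}\label{sigma}
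2^{-k}\le C_\beta\sigma_k^\beta\qquad(0<\beta<s/u).
\end{equation}

To each node $v$ of level $k$ we assign a union $A_v$ of balls of radius $\sigma_k$ with $\nu(A_v)>q(v)$. The root receives $K$. Given $A_v$, split it into its finitely many balls of radius $\sigma_{k+1}$. Each child $w$ in turn receives unused balls until their total measure first exceeds $q(w)$. It uses measure at most $q(w)+a_{k+1}$, so by \eqref{demand} there are enough balls for all children.

The sets $A_v$ are nonempty and clopen, and those of one level are disjoint. Let $K'$ be the compact set of points that lie in some $A_v$ on each level. A point $x\in K'$ determines a branch of the tree. The branch is a Cauchy sequence in $Y$, and we let $f(x)$ be its limit.

If the branches of $x$ and $x'$ first differ on level $k$, then $\rho(x,x')>\sigma_k$ and $d(f(x),f(x'))\le8\cdot2^{-k}$. So \eqref{sigma} gives the H\"older estimates. By compactness every branch comes from a point of $K'$. Hence the compact set $f(K')$ contains each $Y_k$, and it equals $Y$.
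\end{proof}

\subsection*{Proof of Theorem~\ref{main}}
(i)\Implies(ii): Theorem~\ref{frostman} gives a nearly $s$-Frostman measure $\mu$. Apply Theorem~\ref{skeleton} on its support to get $K$ and $\nu$. For all $t\in(0,s)$ and $\beta,\eta\in(0,1)$ we have $\sup_x\nu(B(x,r))=O(r^{\beta t(1-\eta)})$. So $\nu$ is nearly $s$-Frostman and $K$ is $s$-indecomposable.

(ii)\Implies(iii): Take any such $\omega$, the corresponding set $K$, and an ultrametric with $d\le\rho\le C\omega(d)$. By Theorem~\ref{frostman}, $K$ carries a nearly $s$-Frostman measure. It is nearly $s$-Frostman for $\rho$ too, as $\rho\ge d$. Compose the nearly Lipschitz identity $(K,d)\to(K,\rho)$ with the map of Lemma~\ref{allocate}.

(iii)\Implies(iv): Take $u=s$ and $Y=\{0,1\}^\N$, where sequences that first differ in place $k$ have distance $2^{-k/s}$. Then $\bdim Y=s$ and $\hm^s(Y)>0$.

(iv)\Implies(i): Such a map sends $s$-decomposable sets to $s$-decomposable sets, and these are $\hm^s$-null.\qed

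\section{Moduli of continuity of the surjections}\label{sec:mod}

\subsection*{Cubes}
We use the following result from~\cite[Section 2]{KMZ}: a compact ultrametric space of positive $\hm^n$ measure maps onto $[0,1]^n$ by a Lipschitz map.

\begin{thm}\label{dini}
Let $X$ be analytic, of finite packing dimension, and $\hm^n(X)>0$. If $\omega$ satisfies \eqref{D}, there is an $\omega$-map of $X$ onto $[0,1]^n$.
\end{thm}
\begin{proof}
Take $\mu$ from Theorem~\ref{howroyd} with $g(r)=r^n$. Corollary~\ref{corm}(ii) gives a compact set $K$ with $\mu(K)>0$ and an ultrametric $\rho$ on it with $d\le\rho\le C\omega(d)$. Then $\hm^n(K,\rho)\ge\hm^n(K,d)\ge\mu(K)>0$. A Lipschitz map of $(K,\rho)$ onto $[0,1]^n$ is an $\omega$-map on $(K,d)$, and it extends to $X$.
\end{proof}

\subsection*{Self-similar sets}
A self-similar set generated by contracting similarities with ratios $q_1,\dots,q_N$ has \emph{similarity dimension} $s$ if $\sum q_i^s=1$. For these targets \eqref{D} is the exact condition. Recall that a space is \emph{doubling} if $Q(r)$ is bounded.

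\begin{thm}\label{selfsim}
\begin{enum}
\item Let $s>1$, let $X$ be a doubling analytic space with $\hm^s(X)>0$, and let $\omega$ satisfy \eqref{D}. Then every self-similar set $S$ of similarity dimension $s$ is the image of a compact subset of $X$ under an $\omega$-map.
\item For each $n\ge1$ there is a self-similar set $S_n$ of similarity dimension $n$, with the open set condition, such that a subset of $[0,1]^n$ admits an $\omega$-map onto $S_n$ only if \eqref{D} holds.
\end{enum}
\end{thm}

For (i) we need to cut off a prescribed mass with little waste. The next lemma is a metric analogue of the geometric separator theorems of~\cite{MTTV}.

\begin{lem}\label{separator}
Let $X$ be compact and doubling, let $s>1$, and suppose $\mu(B(x,r))\le r^s$ for all $x$ and $r$. There is a constant $C_0$ with the following property. For every Borel set $Z$, every $0<a\le\mu(Z)$ and every $\del>0$, there are Borel sets $A\subs A^+\subs Z$ with
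$$
\dist(A,Z\setminus A^+)\ge\del,\qquad\mu(A^+)\le a,\qquad\mu(A)\ge a-C_0\del a^{1-1/s}.
$$
\end{lem}
\begin{proof}
Let $Q$ be a doubling constant, so that $m(\cdot,2r)\le Qm(\cdot,r)$. Start with $b=a$ and $Z'=Z$. As long as $b\ge(2\del)^s$, apply Lemma~\ref{bartal} to $Z'$ with $r=b^{1/s}/2$ and $t=\lfloor r/\del\rfloor$. Then remove $P^+$ from $Z'$ and subtract $\mu(P^+)$ from $b$. Since $\mu(P^+)\le(2r)^s=b$, we always have $0\le b\le\mu(Z')$. The sets $P$ are nonempty and $\del$ apart, so the process stops. Let $A$ and $A^+$ be the unions of the sets $P$ and $P^+$. The first two assertions are clear.

In each step $t\ge r/(2\del)$, so
$$
\mu(P^+\setminus P)\le(1-Q^{-1/t})\mu(P^+)\le4\del(\log Q)\,b^{-1/s}\mu(P^+).
$$
The sum of $b^{-1/s}\mu(P^+)$ over all steps is at most $\int_0^ax^{-1/s}dx=\frac s{s-1}a^{1-1/s}$. The final value of $b$ is at most $\min\{a,(2\del)^s\}\le2\del a^{1-1/s}$. As $a-\mu(A)$ is this final value plus $\mu(A^+\setminus A)$, the lemma follows.
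\end{proof}

\begin{proof}[Proof of Theorem~\ref{selfsim}]
(i) By Theorem~\ref{howroyd} we may assume that $X$ and $\mu\ne0$ are as in Lemma~\ref{separator}. For a finite word $w$ over $\{1,\dots,N\}$ let $q_w$ be the product of the corresponding ratios. Let $\kappa\in(0,1]$ be a constant to be chosen. We construct Borel sets $Z_w$, starting from $Z_\emptyset=X$, and write $M_w=\mu(Z_w)/q_w^s$.

Suppose $M_w>0$. Apply Lemma~\ref{separator} for $i=1,\dots,N$ in turn, with $a=q_i^s\mu(Z_w)$ and $\del=\kappa\omega^{-1}(q_w)$, to what is left of $Z_w$ after removing the previous sets $A^+$. This is possible because $\sum q_i^s=1$. Let $Z_{wi}$ be the resulting set $A$. The sets $Z_{wi}$ are $\kappa\omega^{-1}(q_w)$ apart, and
$$
M_w\ge M_{wi}\ge M_w-C_1\kappa\,\frac{\omega^{-1}(q_w)}{q_w},
\qquad C_1=\frac{C_0\,\mu(X)^{1-1/s}}{\min_iq_i}.
$$
If $2^{-k-1}<q_w\le2^{-k}$, then $\omega^{-1}(q_w)/q_w\le\eps_k$. The number of prefixes $w$ of a given word with $q_w$ in this range is bounded in terms of $\max q_i$. Since $\sum\eps_k<\infty$, a small $\kappa$ ensures $M_w\ge\mu(X)/2$ for all $w$. So the construction never stops.

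Put $K=\bigcap_j\bigcup_{|w|=j}\overline{Z_w}$. Each $x\in K$ determines an infinite word, and we let $f(x)$ be the point of $S$ it codes. By compactness every infinite word occurs, so $f(K)=S$. If the words of $x$ and $y$ differ and $w$ is their longest common prefix, then $d(x,y)\ge\kappa\omega^{-1}(q_w)$. Hence $|f(x)-f(y)|\le q_w\diam S\le\kappa^{-1}(\diam S)\,\omega(d(x,y))$.

(ii) Let $S_n\subs\R^{2n}$ be the product of $2n$ copies of the Cantor set generated by $x/4$ and $(x+3)/4$. Each cylinder of $S_n$ has $4^n$ children, and distinct cylinders of level $j$ are at least $4^{-j}$ apart.

Let $f$ be an $\omega$-map of a subset of $[0,1]^n$ onto $S_n$. Multiplying $\omega$ by a constant, we may assume $|f(x)-f(y)|\le\omega(\|x-y\|_\infty)$. For a cylinder $W$ of level $j$, let $U_W\subs\R^n$ be the open $\del_{2j}/2$-neighborhood of $f^{-1}(W)$ in the maximum norm, and put $v(W)=\vol(U_W)^{1/n}$. The sets $U_{W'}$ of the children $W'$ of $W$ are nonempty and disjoint. The Minkowski sum of their union and $[-\del_{2j}/4,\del_{2j}/4]^n$ lies in $U_W$. By the Brunn--Minkowski inequality,
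$$
v(W)\ge4\min_{W'}v(W')+\del_{2j}/2 .
$$
Following minimizing children from the root gives $\infty>v(S_n)\ge\frac12\sum_j\eps_{2j}$. As $\eps_k$ is nonincreasing, \eqref{D} holds.
\end{proof}

\subsection*{Products of expanders}
We finally show that Theorem~\ref{dini} leaves little room for improvement. Products of expanders were used in~\cite{MN1} to restrict ultrametric subsets. Here they restrict all maps into $\R^n$.

\begin{thm}\label{lower}
Let $n\ge1$.
\begin{enum}
\item There is a compact space $X$ with $\hm^n(X)=1$ and $\bdim X\le2n$ such that, if $\omega(r)=o(r\log\frac1r)$ as $r\to0$, every $\omega$-map $X\to\R^n$ has Lebesgue null range.
\item For every nearly Lipschitz modulus $\omega$ there is a compact space $X$ with $\hm^n(X)=1$ such that every $\omega$-map $X\to\R^n$ has Lebesgue null range.
\end{enum}
\end{thm}
\begin{proof}
There is $h\in(0,1]$ such that, for each even $N\ge4$, some $3$-regular graph on $N$ vertices has the following property: every set $A$ of at most $N/2$ vertices has at least $h|A|$ neighbors outside $A$ (see~\cite{Bol}). Let $B$ contain at least half of the vertices, and let $A_j$ be the set of vertices at distance greater than $j$ from $B$. Then $|A_j|\ge(1+h)|A_{j+1}|$ for $j\ge0$. So, with $c=\log(1+h)$,
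\begin{equation}\label{conc}
|\{v:\dist(v,B)>\tau\}|\le e^{-c\tau}N\qquad(\tau\ge0).
\end{equation}

\emph{The space.} Given integers $\ell_0,\ell_1,\ldots\ge2$, put $r_0=1$ and $r_{i+1}=2^{-\ell_i}r_i$. Let $F_i$ be such a graph on $2^{n\ell_i}$ vertices, with the metric $d_i=\min\{1,4\dist/\ell_i\}$. Let
$$
X=\prod_{i\ge0}F_i,\qquad d(x,y)=\max_ir_id_i(x_i,y_i),
$$
and let $\mu$ be the product of the uniform measures. A cylinder of level $i$ is obtained by fixing the coordinates $j<i$. There are $r_i^{-n}$ such cylinders. They have diameter at most $r_i$, so $\hm^n(X)\le1$. They are also at least $r_i$ apart, since nonzero values of $d_j$ are at least $2^{-\ell_j}$.

A ball of radius $\theta\in[2^{-\ell_i},1)$ in $F_i$ contains at most a fraction $\theta^n$ of the vertices. Indeed, it is a single vertex if $\theta<4/\ell_i$. Otherwise it has at most $4^{\ell_i/4}$ vertices, which is a fraction at most $2^{-n\ell_i/2}\le(4/\ell_i)^n$. Taking $\theta=r/r_i$ for $r_{i+1}\le r<r_i$, we get $\mu(B(x,r))\le r^n$. Therefore $\hm^n(X)=1$.

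\emph{A recursion.} Let $f:X\to\R^n$ be an $\omega$-map. After scaling, $\|f(x)-f(y)\|_\infty\le\omega(d(x,y))$. Let $b_i$ be the maximum of $\vol(f(Z))/r_i^n$ over the cylinders $Z$ of level $i$. Then
\begin{equation}\label{crude}
\vol(f(X))\le b_i\le(\omega(r_i)/r_i)^n.
\end{equation}
We claim that, for every $\theta\ge1/\ell_i$,
\begin{equation}\label{rec}
b_i\le\bigl(10\,\omega(\theta r_i)/r_i\bigr)^n+2ne^{-c\theta\ell_i}\,b_{i+1}.
\end{equation}
Let $Z$ have level $i$ and children $Z_v$, $v\in F_i$. Pick points $x_v\in Z_v$ that differ only in coordinate $i$. Let $z\in\R^n$ be a coordinatewise median of the points $f(x_v)$. Each of the $2n$ sets $\{v:f_l(x_v)\le z_l\}$ and $\{v:f_l(x_v)\ge z_l\}$ contains at least half of $F_i$. By \eqref{conc}, all but a fraction $2ne^{-c\theta\ell_i}$ of the vertices are within graph distance $\theta\ell_i$ of every one of these sets.

For such a vertex $\|f(x_v)-z\|_\infty\le4\omega(\theta r_i)$. Since $\diam Z_v\le r_{i+1}\le\theta r_i$, the set $f(Z_v)$ lies in the cube of side $10\omega(\theta r_i)$ centered at $z$. Each remaining vertex contributes volume at most $b_{i+1}r_{i+1}^n$. This proves \eqref{rec}. By \eqref{crude}, it now suffices to arrange that $b_i\to0$.

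(i) Take $\ell_0=2$ and $\ell_i=2^i$ for $i\ge1$. Then $r_i=2^{-2^i}$ and $r_{i+1}=r_i^2$ for $i\ge1$. For $r_{i+1}\le r<r_i$, the cylinders of level $i+1$ have diameter at most $r$ and number $r_i^{-2n}\le r^{-2n}$. Hence $\bdim X\le2n$.

Fix $\tau\ge1$ with $2ne^{-c\tau}\le2^{-n-1}$ and use $\theta=\tau/\ell_i$. The numbers $\theta\log(1/(\theta r_i))$ are bounded, so the first term $e_i$ on the right of \eqref{rec} tends to $0$. Thus $b_i\le e_i+2^{-n-1}b_{i+1}$, while $b_i=O(2^{ni})$ by \eqref{crude}. Iteration gives $b_i\le2\sup_{j\ge i}e_j\to0$.

(ii) Choose the $\ell_i$ recursively. Given $r_i$, take $\theta_i>0$ with $\omega(\theta_ir_i)\le r_i/(i+1)$. As $\omega$ is nearly Lipschitz, $\omega(2^{-\ell}r_i)/(2^{-\ell}r_i)\le2^{o(\ell)}$ as $\ell\to\infty$. So we can take $\ell_i\ge\max\{2,1/\theta_i\}$ with
$$
e^{-c\theta_i\ell_i}\bigl(\omega(r_{i+1})/r_{i+1}\bigr)^n\le1/(i+1).
$$
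These choices do not depend on $f$. Now \eqref{rec} and \eqref{crude} give $b_i\to0$.
\end{proof}

Theorems~\ref{dini}, \ref{selfsim} and~\ref{lower} together give the third theorem of the introduction.

\section{Comments and questions}\label{sec:rem}

\subsection*{Lipschitz maps}
In spaces of finite packing dimension, the hypothesis $\hdim X>n$ of~\cite{KMZ} can be weakened to a logarithmic one.

\begin{prop}
Let $X$ be analytic and of finite packing dimension. Suppose $\hm^g(X)>0$, where $g(r)=(r/\log^a\frac1r)^n$ near $0$ and $a>1$. Then $X$ maps onto $[0,1]^n$ by a Lipschitz map.
\end{prop}
\begin{proof}
Let $\omega(r)=r\log^a\frac1r$ near $0$, continued along a tangent line. It satisfies \eqref{D}. The doubling gauge $(\omega^{-1})^n$ is comparable to $g$ near $0$, so we may assume that it equals $g$. Theorem~\ref{howroyd} and Corollary~\ref{corm}(ii) give a compact set $K$ with $\hm^g(K)>0$ and an ultrametric $\rho$ on it with $d\le\rho\le C\omega(d)$. Then $\rho'=\omega^{-1}(\rho/C)$ is an ultrametric with $\rho'\le d$, and $g(d)\le C'(\rho')^n$ because $g$ is doubling. Hence $\hm^n(K,\rho')>0$. A Lipschitz map of $(K,\rho')$ onto $[0,1]^n$ is Lipschitz for $d$, and it extends to $X$.
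\end{proof}

\subsection*{Endpoint cases}
Theorems~\ref{dini} and~\ref{lower} identify the critical power of the logarithm for cubes, but they do not decide the endpoint. Moreover, the spaces of Theorem~\ref{lower} are not doubling.

\begin{question}
Does Theorem~\ref{dini} hold for $\omega(r)=r\log\frac1r$? Does a smaller modulus suffice for Borel sets in Euclidean spaces?
\end{question}

The integral in the proof of Lemma~\ref{separator} diverges at $s=1$, which leaves one more case open.

\begin{question}
Does Theorem~\ref{selfsim}(i) hold for $s=1$?
\end{question}

\end{document}
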